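\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wG}{\widetilde{G}}
\DeclareMathOperator{\fix}{Fix}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{theoc}{Theorem C}

\title{On $2$-groups of homeomorphisms of the 2-dimensional sphere:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Conejeros's theorem that a finitely-generated $2$-group of
homeomorphisms of the 2-dimensional sphere with uniformly bounded order is finite. The
only topological tools are the winding number and the degree; in particular,
Ker\'ekj\'art\'o's theorem is not used. The proof shows that either hypothesis, finite
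generation or bounded order, suffices alone.
\end{abstract}

\section{Introduction}

A group is \emph{periodic} if each of its elements has finite order. It is a
\emph{$2$-group} if all these orders are powers of $2$, and it has \emph{uniformly
bounded order} if they admit a common bound. The Burnside problem asks when a
finitely-generated periodic group must be finite. There are infinite finitely-generated
$2$-groups (see \cite{golod}), even with uniformly bounded order (see \cite{iv}).

For groups of homeomorphisms, finiteness is known on the circle (see \cite{navas}).
Guelman and Liousse proved it on closed orientable surfaces of genus at least $2$, and
for $2$-groups on the torus (see \cite{gl2} and \cite{gl1}). On the sphere $\s^2$ there
are results for diffeomorphisms (see \cite{gl2} and \cite{hkr}), while the general
problem is listed as open in the recent note \cite{seo}. Conejeros
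\cite[Theorem A]{con} proved that a finitely-generated $2$-group of homeomorphisms of
$\s^2$ with uniformly bounded order is finite. Chen \cite{chen} later applied part of
that argument to smooth actions on compact manifolds. Our purpose is to give a simple
proof of Conejeros's theorem, in the following stronger form.

\begin{theoa}
Every $2$-group $G$ of homeomorphisms of $\s^2$ has a subgroup of index at most $4$ that
embeds in $\Q/\Z$. In particular, if $G$ is finitely generated or has uniformly bounded
order, then $G$ is finite.
\end{theoa}

At the cost of a factor $2$ in the index, we may work with maps that preserve the
orientation. The proof then has two steps. The first describes the stabilizer of a point.

\begin{theob}
If a $2$-group of orientation-preserving homeomorphisms of $\s^2$ has a global fixed
point, then it embeds in $\Q/\Z$, and each of its nontrivial elements has at most two
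fixed points.
\end{theob}

The second provides a stabilizer of index at most $2$.

\begin{theoc}
Every $2$-group of orientation-preserving homeomorphisms of $\s^2$ has an orbit of
cardinality at most $2$.
\end{theoc}

The proof in \cite{con} rests on Ker\'ekj\'art\'o's theorem that periodic
orientation-preserving homeomorphisms of $\s^2$ are conjugate to rotations (see
\cite{coko}), and on local rotation sets. It then counts involutions as in
\cite[Section 7]{gl2}, which requires the bound on the orders, and treats separately
finite orbits with one, two, and more points. Here both topological tools are replaced by
a short computation with difference quotients (Lemma \ref{noinv}). The counting and the
case of larger orbits are replaced by the observation that all elements of order $4$ have
the same square (Proposition \ref{square}).

Several ingredients come from earlier work. The commutator identity in Lemma
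\ref{abelian} is taken from \cite[Section 7]{gl1} and \cite{con}; applying it in a
torsion-free central extension removes the case analysis that follows it in \cite{con}.
The central involution of a dihedral group is used in \cite{gl2} and \cite{con}.
Measuring how pairs of points turn around each other is a classical idea (see \cite{gg}),
and Lemma \ref{noinv} is akin to the use of torsion-free braid groups in \cite{pardon}
and \cite{seo}. Producing an automorphism of order $3$ of a Klein four-group, as in
Proposition \ref{square}, is a standard device of finite group theory.

There is also a route through heavier results. By Ker\'ekj\'art\'o and Eilenberg, finite
groups of homeomorphisms of $\s^2$ are conjugate into $\mathrm{O}(3)$. One can then
invoke theorems that control a $2$-group by its finite subgroups (see
\cite[Section 14.4]{rob} for bounded order, and \cite{lm} in general). Thus what we offer
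as new is the proof, which uses none of these results.

\section{Preliminary results}

We use two textbook facts (see \cite[Proposition 1.33 and Section 2.2]{hatcher}).
\begin{enumerate}
\item[(i)] A continuous map from a connected manifold to $\C^*=\C\setminus\{0\}$ has a
continuous logarithm if it induces the trivial homomorphism of fundamental groups.
\item[(ii)] An orientation-preserving homeomorphism of $\s^2$ has a fixed point. Indeed,
a map without fixed points is homotopic to the antipodal map, whose degree is $-1$.
\end{enumerate}
An \emph{involution} is an element of order exactly $2$, and $\fix(h)$ is the set of
fixed points of $h$.

\subsection{Difference quotients}

Let $X=\{(a,b)\in\C^2 : a\neq b\}$. An orientation-preserving homeomorphism $h$ of $\C$
acts on $X$ by $h(a,b)=(h(a),h(b))$, and has a difference quotient
$$ D_h:X\to\C^*,\qquad D_h(a,b)=\frac{h(b)-h(a)}{b-a}. $$

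\begin{lemma}\label{log}
The function $D_h$ has a continuous logarithm. Every such logarithm $L$ satisfies
$L(a,b)=L(b,a)$.
\end{lemma}

\begin{proof}
The coordinates $(a,b-a)$ identify $X$ with $\C\times\C^*$. So $X$ is connected, and
$\pi_1(X)$ is generated by the loop $\theta\mapsto(0,e^{i\theta})$. As $h$ preserves the
orientation, the numerator and the denominator of $D_h$ both have winding number $1$
along this loop. Hence (i) applies. Since $D_h$ is symmetric, the continuous function
$L(a,b)-L(b,a)$ takes values in $2\pi i\Z$, so it is constant. It changes sign when $a$
and $b$ are exchanged, so it is zero.
\end{proof}

\subsection{A central extension without involutions}

Given a group $G$ of orientation-preserving homeomorphisms of $\C$, let $\wG$ be the set
of pairs $(h,L)$, where $h\in G$ and $L$ is a continuous logarithm of $D_h$. By the chain
rule $D_{gh}=(D_g\circ h)\,D_h$, this is a group under
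$$ (g,K)(h,L)=(gh,\;K\circ h+L), $$
with identity $1=(\Id,0)$. The projection $\wG\to G$ is onto by Lemma \ref{log}. As $X$
is connected, its kernel is generated by $T=(\Id,2\pi i)$, a central element of infinite
order.

\begin{lemma}\label{noinv}
The group $\wG$ contains no involution.
\end{lemma}

\begin{proof}
Suppose that $(h,L)^2=1$, that is, $h^2=\Id$ and $L\circ h+L=0$. If $h\neq\Id$, then $h$
exchanges two distinct points $a$ and $b$, so $D_h(a,b)=-1$. But Lemma \ref{log} gives
$2L(a,b)=L(b,a)+L(a,b)=0$, so $D_h(a,b)=1$. This contradiction shows that $h=\Id$, and
then $L=0$.
\end{proof}

\section{Burnside problem for $2$-groups with a global fixed point}

This section contains the proof of Theorem B. Placing the fixed point at infinity, we
regard the group as a $2$-group $G$ of orientation-preserving homeomorphisms of $\C$. The
idea is to work in $\wG$, where every element $x$ satisfies
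\begin{equation}\label{power}
x^{2^k}\in\langle T\rangle\quad\text{for some } k\geq0 .
\end{equation}

\begin{lemma}\label{abelian}
The group $\wG$ is torsion-free and abelian.
\end{lemma}

\begin{proof}
If $x$ has finite order, then \eqref{power} forces $x^{2^k}=1$, and so $x=1$ by Lemma
\ref{noinv}.

To see that $\wG$ is abelian, it suffices by \eqref{power} to show that $x$ is central
whenever $x^2$ is central. Take $y\in\wG$ and put $c=xyx^{-1}y^{-1}$. If $x^2$ is
central, then
$$ xcx^{-1}=x^2yx^{-1}y^{-1}x^{-1}=yxy^{-1}x^{-1}=c^{-1}. $$
By \eqref{power}, $c^n$ is central for some $n\geq1$. Thus $c^n=xc^nx^{-1}=c^{-n}$, and
$c=1$ because $\wG$ is torsion-free.
\end{proof}

\begin{proof}[\textbf{End of the proof of Theorem B}]
For $x\in\wG$, write $x^n=T^m$ with $n\geq1$ and set $\rho(x)=m/n$. This is well defined
because $T$ has infinite order. By Lemma \ref{abelian}, $\rho:\wG\to\Q$ is an injective
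homomorphism. Since $\rho(T)=1$, it induces an embedding of
$G\cong\wG/\langle T\rangle$ in $\Q/\Z$.

Now let $h\in G$ fix two distinct points $a,b\in\C$ in addition to infinity. Then
$D_h(a,b)=1$, so we can choose $x=(h,L)\in\wG$ with $L(a,b)=0$. The second coordinate of
the equality $x^n=T^m$ reads
$$ L+L\circ h+\dots+L\circ h^{n-1}=2\pi i\,m . $$
Evaluating at $(a,b)$ gives $m=0$. Hence $\rho(x)=0$, and $h=\Id$.
\end{proof}

\section{Burnside problem for $2$-groups: the general case}

We now prove Theorem C and deduce Theorem A. Let $G$ be a $2$-group of
orientation-preserving homeomorphisms of $\s^2$. We look for a central involution, whose
fixed points will contain the required orbit. Fact (ii) and Theorem B, applied to the
stabilizers of points, give the following.
\begin{enumerate}
\item[(a)] Each nontrivial element of $G$ has one or two fixed points.
\item[(b)] Distinct involutions of $G$ have no common fixed point, since $\Q/\Z$ has only
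one involution.
\end{enumerate}

\begin{lemma}\label{swap}
Let $f\in G$ have order $4$, and put $s=f^2$. If $t\neq s$ is an involution of $G$ that
commutes with $s$, then $ftf^{-1}=st$.
\end{lemma}

\begin{proof}
Let $p$ be a fixed point of $f$, and hence of $s$. By (b), the point $q=t(p)$ differs
from $p$. Both $t$ and $f$ commute with $s$, so they preserve $\fix(s)$. Thus
$\fix(s)=\{p,q\}$ by (a), and $f$ fixes $q$. It follows that $tf$ exchanges $p$ and $q$.
As $tf$ also has a fixed point, $(tf)^2$ fixes three points, so $(tf)^2=\Id$ by (a).
Therefore $tf^{-1}=ft$, and $ftf^{-1}=f^2t=st$.
\end{proof}

\begin{prop}\label{square}
All elements of order $4$ in $G$ have the same square.
\end{prop}

\begin{proof}
Let $f$ and $g$ have order $4$, and put $s=f^2$ and $t=g^2$.

Suppose first that $s$ and $t$ commute. If $s\neq t$, then by Lemma \ref{swap}
conjugation by $f$ fixes $s$ and exchanges $t$ with $st$. Likewise, conjugation by $g$
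fixes $t$ and exchanges $s$ with $st$. So conjugation by $fg$ induces a $3$-cycle on
$\{s,t,st\}$, which is impossible because the order of $fg$ is a power of $2$. Hence
$s=t$.

If $s$ and $t$ did not commute, then $(st)^2\neq\Id$, so some power $h$ of $st$ would
have order $4$. Both $s$ and $t$ conjugate $st$ to its inverse, so both commute with the
involution $h^2$. The first case, applied to $f,h$ and to $g,h$, gives $s=h^2=t$, a
contradiction.
\end{proof}

\begin{proof}[\textbf{End of the proof of Theorem C}]
We may suppose that $G\neq\{\Id\}$. If some $f\in G$ has order $4$, then $f^2$ is
central, by Proposition \ref{square} applied to the conjugates of $f$. Otherwise every
square in $G$ is trivial, and $G$ is abelian. In both cases $G$ has a central involution
$s$. The set $\fix(s)$ is $G$-invariant, and it has one or two points by (a).
\end{proof}

\begin{proof}[\textbf{End of the proof of Theorem A}]
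Let $G$ be any $2$-group of homeomorphisms of $\s^2$, and let $G^+$ be its
orientation-preserving subgroup, which has index at most $2$. By Theorem C, the
stabilizer $H$ in $G^+$ of some point has index at most $2$ in $G^+$, hence at most $4$
in $G$. By Theorem B, $H$ embeds in $\Q/\Z$.

If $G$ has uniformly bounded order, then $H$ is finite, because $\Q/\Z$ has finitely many
elements of each order. If $G$ is finitely generated, then so is its finite-index
subgroup $H$, and finitely-generated subgroups of $\Q/\Z$ are finite. In either case $G$
is finite.
\end{proof}

\end{document}
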